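\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}[claim]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}
\newtheorem{mdalg}{Algorithm}
\newenvironment{Algorithm}
  {\begin{tcolorbox}[arc=0pt,boxrule=1pt,colback=white]\begin{mdalg}}
  {\end{mdalg}\end{tcolorbox}}

\newcommand{\eps}{\varepsilon}
\newcommand{\orc}{\texttt{ORC}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\dI}{\deg_{I^*}}
\newcommand{\est}{\widehat{d}}

\title{Simpler Proofs for Learning-augmented Maximum Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Maximum Independent Set (MIS) problem with an oracle that reports whether a vertex lies in a fixed optimal solution and is correct with probability $1/2+\eps$. Braverman, Dharangutte, Shah, and Wang (APPROX 2024) proved two theorems in this model: an $O(\sqrt{\Delta\log n}/\eps)$-approximation on graphs of maximum degree $\Delta$ when the noise is persistent, and a constant approximation with $O(n/\eps^2)$ queries when every query has fresh noise. We give simpler proofs of both, with better bounds.

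For fresh noise, we replace their elimination rounds and vertex cover computations by one pass over the edges. Each vertex holds a counter, and we add oracle answers to the counters at both ends of an edge until one of them is zero. The gambler's ruin bound, Markov's inequality, and Hoeffding's inequality, each used once, show that this finds a $1-\gamma$ fraction of the optimum with probability $1-\delta$, using $O(\frac{n}{\eps^2}\log\frac{2}{\gamma\delta})$ queries. For persistent noise, we keep their strategy and reduce its analysis to one concentration bound and one count.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the \emph{maximum independent set} (MIS) problem with noisy predictions. The input is an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, and the goal is a largest set of pairwise non-adjacent vertices. Without predictions the problem is NP-hard~\cite{Kar72}, and it remains so if we accept an approximation factor of $n^{1-\eta}$ for any fixed $\eta>0$~\cite{Has99,Zuc07}.

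\paragraph{Learning-augmented algorithms.}
One way around such barriers is to give the algorithm unreliable advice about an optimal solution (see~\cite{MV22} for a survey). Advice that is only slightly better than a coin flip already helps for Max-Cut and other constraint satisfaction problems~\cite{CdGLP24,GMM25}. Braverman, Dharangutte, Shah, and Wang~\cite{BDSW24} showed that it also helps for MIS. Later work considered predictions attached to edges~\cite{ACGSW25} and exact exponential-time algorithms~\cite{BDS26}. To our knowledge, the original proofs in~\cite{BDSW24} have remained the simplest for their two theorems. The second of these combines a multi-round bandit procedure with an approximation algorithm for vertex cover, and its analysis takes several pages. This leads to our question:

\begin{center}
\emph{How much machinery do the guarantees for learning-augmented MIS require?}
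\end{center}

\subsection{Our models and contributions}
\label{sec:results}

\paragraph{The oracle model.}
We use the model of~\cite{BDSW24}. A maximum independent set $I^*$ is fixed and hidden, and $\eps\in(0,1/2]$ is known. Asked whether $v\in I^*$, the oracle gives the right answer with probability $1/2+\eps$, independently for different vertices. There are two settings.
\begin{itemize}
\item In the \textbf{persistent noise} setting, each vertex has a single answer. Theorem~1 of~\cite{BDSW24} finds, in linear time and with high probability, an independent set of size at least $\frac{\eps}{12}(\Delta\ln n)^{-1/2}\card{I^*}$. Our Theorem~\ref{thm:persistent} proves this with $\eps/2$ in place of $\eps/12$.

\item In the \textbf{non-persistent noise} setting, every query is answered with new, independent randomness. Theorem~2 of~\cite{BDSW24} finds, with probability $1-\delta$, an independent set of size at least $\frac{48}{50}\card{I^*}$, using $\frac{30n}{\eps^2}\log\frac1\delta$ queries and $O(m\log n)$ time. Our Theorem~\ref{thm:fresh} achieves any ratio $1-\gamma$ in one pass over the edges. For the ratio $\frac{48}{50}$ it uses at most $\frac{n}{2\eps^2}\ln\frac{375}{\delta}$ queries.
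\end{itemize}

The second statement of~\cite{BDSW24} needs two conventions. First, $\delta$ cannot be too close to $1$, since the query budget then vanishes. The calculation in~\cite{BDSW24} requires $\delta<0.53$, and we meet their budget for all $\delta\le 0.9$. Second, their time bound does not charge for the individual queries. Our algorithm spends constant time per query and linear time otherwise. Remarks~\ref{rem:delta} and~\ref{rem:time} give the details. Neither proof below uses any result of~\cite{BDSW24}.

\subsection{Technical overview}

\paragraph{Persistent noise setting.}
The strategy here is that of~\cite{BDSW24}: discard the vertices that seem to have many neighbors in $I^*$, and run the greedy algorithm on the rest. Their proof first adds noise to force $\eps\le1/4$, sets aside the low-degree vertices, and then proves separate tail bounds for vertices inside and outside $I^*$. We instead rescale the answers, in the manner of~\cite{CdGLP24}, to get an unbiased estimate of the number of neighbors in $I^*$. One additive error bound then holds for every vertex and every $\eps$, and all three case distinctions disappear.

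\paragraph{Non-persistent noise setting.}
Here both the algorithm and the analysis differ from the original. The algorithm of~\cite{BDSW24} tests all surviving vertices in rounds of growing length. Most vertices of $I^*$ survive and keep consuming queries. The analysis must therefore identify a round, depending on the unknown density $\card{I^*}/n$, that is late enough for few wrong vertices to remain and early enough for the budget to hold. The survivors need not be independent, so the algorithm removes an approximate vertex cover after every round and keeps the best result.

We avoid all of this by querying \emph{only the two ends of an edge, together}. Each vertex has a counter that goes up on ``yes'' and down on ``no'', and the vertex is discarded when its counter reaches zero. A counter in $I^*$ drifts upward, so it is unlikely ever to reach zero, \emph{however often it is queried}. Every edge has an end outside $I^*$, so every step pushes the total of the counters outside $I^*$ downward in expectation. That total cannot become negative, which bounds the number of steps. When no edge has two surviving ends, the survivors are the independent set we want.

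The two ingredients are classical. A counter with an absorbing barrier is a one-sided form of Wald's sequential test~\cite{Wal45}. Random walks of this kind are standard in noisy computation~\cite{FRPU94,GLX25} and in the search for a biased coin~\cite{CK14}. Charging both ends of an uncovered edge, because one of them is in the optimal cover, is the idea behind the vertex cover algorithm of Bar-Yehuda and Even~\cite{BE81} and its randomized relative due to Pitt~\cite{Pit85}. Indeed, if every answer were ``no'', our algorithm would be that of~\cite{BE81} with equal weights. Our contribution is to let this edge rule decide which sequential tests to advance.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
We write $N(v)$ for the set of neighbors of $v$, $G[S]$ for the subgraph induced by $S$, and $\dI(v):=\card{N(v)\cap I^*}$. We assume that $G$ has an edge, so $\Delta\ge1$ and $n\ge2$. Linear time means $O(m+n)$, which is $O(m)$ in the absence of isolated vertices.

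We encode the oracle's answer as $\orc(v)=+1$ for ``yes'' and $\orc(v)=-1$ for ``no''. Its mean is $2\eps$ if $v\in I^*$ and $-2\eps$ otherwise.

Besides Markov's inequality, we use two textbook facts, Hoeffding's inequality and the gambler's ruin bound. Both are stated in Appendix~\ref{app:prelim}.

\section{A Simpler Proof in the Persistent Noise Setting}
\label{sec:persistent}

We begin with the setting in which each vertex is queried once.

\begin{theorem}
\label{thm:persistent}
There is an algorithm that takes
\begin{enumerate}[label=\alph*)]
\item a graph $G=(V,E)$ of maximum degree $\Delta$, and
\item an oracle with persistent noise for a maximum independent set $I^*$ of $G$,
\end{enumerate}
and returns an independent set $I$ in linear time. With probability at least $1-2n^{-7}$,
\[
\card{I}\ge\frac{\eps}{2}\cdot(\Delta\ln n)^{-1/2}\cdot\card{I^*}.
\]
\end{theorem}

\paragraph{The algorithm and analysis.}
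We estimate $\dI(v)$ for every $v$ and apply one common threshold.

\begin{Algorithm}
\label{alg:persistent}
Filtering by an unbiased estimate.\\
\textbf{Input:} A graph $G=(V,E)$ and an oracle $\orc$ with persistent noise.\\
\textbf{Output:} An independent set $I$.\\
\textbf{Parameter:} $t:=\sqrt{\Delta\ln n}/\eps$.
\begin{enumerate}
\item For each $v\in V$, compute $\est(v):=\frac{1}{4\eps}\sum_{u\in N(v)}(\orc(u)+2\eps)$.
\item Let $S:=\{v:\est(v)\le t\}$, and return a greedy maximal independent set $I$ of $G[S]$.
\end{enumerate}
\end{Algorithm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:persistent}}]
Both steps take linear time. The term $\orc(u)+2\eps$ has mean $4\eps$ for $u\in I^*$ and mean $0$ otherwise, so $\est(v)$ has mean $\dI(v)$. By Hoeffding's inequality (Proposition~\ref{prop:hoeffding}),
\[
\Pr\left(\big|\est(v)-\dI(v)\big|>t\right)\le2\exp\left(-\frac{(4\eps t)^2}{2\Delta}\right)=2n^{-8}.
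\]
So with probability at least $1-2n^{-7}$, all $n$ estimates have error at most $t$. In that case $I^*\subseteq S$, because $\dI$ is zero on $I^*$, and every $v\in S$ has $\dI(v)\le2t$.

By maximality, each vertex of $I^*$ is in $I$ or adjacent to a vertex of $I$. A vertex of $I\cap I^*$ accounts only for itself, and a vertex of $I\setminus I^*$ accounts for at most $2t$ vertices of $I^*$. Since $2t\ge1$, we get $\card{I^*}\le2t\card{I}$.
\end{proof}

\section{A Simpler Proof in the Non-persistent Noise Setting}
\label{sec:fresh}

We now let the algorithm query a vertex repeatedly.

\begin{theorem}
\label{thm:fresh}
There is an algorithm that takes parameters $\gamma,\delta\in(0,1)$ together with
\begin{enumerate}[label=\alph*)]
\item a graph $G=(V,E)$, and
\item an oracle with non-persistent noise for a maximum independent set $I^*$ of $G$,
\end{enumerate}
and returns an independent set $I$ with $\card{I}\ge(1-\gamma)\card{I^*}$ with probability at least $1-\delta$. It makes at most $\frac{n}{2\eps^2}\ln\frac{15}{\gamma\delta}$ queries and takes linear time plus constant time per query.

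In particular, for $\delta\le0.9$ it achieves $\card{I}\ge\frac{48}{50}\card{I^*}$ within $\frac{30n}{\eps^2}\ln\frac1\delta$ queries.
\end{theorem}

We assume $n\ge8$, since smaller graphs can be solved exactly without queries.

\paragraph{The algorithm.}
We visit each edge once and stay there until one of its ends is discarded.

\begin{Algorithm}
\label{alg:fresh}
One counter per vertex.\\
\textbf{Input:} A graph $G=(V,E)$, an oracle $\orc$ with non-persistent noise, and $\gamma,\delta\in(0,1)$.\\
\textbf{Output:} An independent set $I$.\\
\textbf{Parameter:} $h:=\big\lceil\frac{1}{4\eps}\ln\frac{2}{\gamma\delta}\big\rceil$, so that $e^{-4\eps h}\le\gamma\delta/2$.
\begin{enumerate}
\item Set $c(v)\gets h$ for every $v\in V$.
\item For each edge $(u,v)$ in turn, repeat the following \emph{step} while $c(u)>0$ and $c(v)>0$:
\[
c(u)\gets c(u)+\orc(u),\qquad c(v)\gets c(v)+\orc(v).
\]
\item Return $I:=\{v:c(v)>0\}$.
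\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
Counters are never negative, and a counter that reaches zero stays there. The algorithm leaves an edge only when one of its ends has counter zero, so $I$ is independent.

To handle adaptivity, we draw all the answers in advance. Each $v\in I^*$ gets its own infinite sequence of $\pm1$ answers with mean $2\eps$. The vertices outside $I^*$ \emph{share} one sequence $Y_1,Y_2,\ldots$ of $\pm1$ answers with mean $-2\eps$. All entries are independent, and a query reads the next unread entry of the appropriate sequence. Each answer then has the correct distribution given the past, so this simulates the oracle exactly.

We first show that little of $I^*$ is lost.

\begin{claim}
\label{clm:loss}
With probability at least $1-\delta/2$, at most $\gamma\card{I^*}$ counters in $I^*$ ever reach zero.
\end{claim}
\begin{proof}
The counter of $v\in I^*$ follows an initial part of the random walk that starts at $h$ and takes its increments from the sequence of $v$. By the gambler's ruin bound (Proposition~\ref{prop:ruin}), the entire infinite walk visits zero with probability at most $e^{-4\eps h}\le\gamma\delta/2$. The expected number of counters in $I^*$ that reach zero is thus at most $\gamma\delta\card{I^*}/2$, and Markov's inequality gives the claim.
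\end{proof}

Next we show that the algorithm stops early. Let $T:=\lceil nh/\eps\rceil$.

\begin{claim}
\label{clm:steps}
With probability at least $1-\delta/2$, the algorithm performs fewer than $T$ steps.
\end{claim}
\begin{proof}
Since $I^*$ is independent, every step queries a vertex outside $I^*$. So if there are at least $T$ steps, the algorithm reads $Y_1,\ldots,Y_T$. Just after $Y_T$ is added, the counters outside $I^*$ sum to $h\card{V\setminus I^*}+Y_1+\cdots+Y_T$. This sum is nonnegative, and hence
\[
Y_1+\cdots+Y_T\ \ge\ -nh\ \ge\ -\eps T.
\]
The left side has mean $-2\eps T$. By Hoeffding's inequality and $n\ge8$, this event has probability at most $e^{-\eps^2T/2}\le e^{-\eps nh/2}\le e^{-4\eps h}\le\delta/2$.
\end{proof}

\begin{proof}[\textbf{Finalizing the proof of Theorem~\ref{thm:fresh}}]
With probability at least $1-\delta$ the events of both claims hold. The algorithm then stops after at most $T-1$ steps and returns an independent set containing at least $(1-\gamma)\card{I^*}$ vertices of $I^*$. To make the cost bounds hold always, we return $\emptyset$ rather than begin step $T$; this does not affect the successful runs. The number of queries is at most
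\[
2(T-1)\le\frac{2nh}{\eps}\le\frac{n}{2\eps^2}\left(\ln\frac{2}{\gamma\delta}+4\eps\right)\le\frac{n}{2\eps^2}\ln\frac{15}{\gamma\delta},
\]
using $4\eps\le2$ and $2e^2<15$. Each step takes constant time, and the remaining work is one scan of the graph.

For the last assertion take $\gamma=1/25$. If $\delta\le0.9$, then $\ln375<6<59\ln\frac1\delta$, and so $\frac12\ln\frac{375}{\delta}\le30\ln\frac1\delta$.
\end{proof}

The proof is complete. The following remarks only explain the two conventions of Section~\ref{sec:results}.

\begin{remark}[The range of $\delta$]
\label{rem:delta}
Since $\ln\frac1\delta\le\log_2\frac1\delta$, we meet the budget $\frac{30n}{\eps^2}\log\frac1\delta$ in either base. That budget is stated in~\cite{BDSW24} for all $\delta\in(0,1)$, but their query bounds add up to $\frac{n}{\eps^2}(20+8.4\log\frac1\delta)$, which fits only when $\log\frac1\delta\ge\frac{25}{27}$. For $\delta>0.9$, their first round alone exceeds the budget.

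Some restriction is necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For $\eps=1/4$ and $\delta=1-\frac{1}{2000n}$, the budget is less than one query. Repeating such an algorithm $O(n)$ times would give a constant approximation for MIS in randomized polynomial time with no oracle, and this task is NP-hard~\cite{Zuc07}.
\end{remark}

\begin{remark}[The cost of queries]
\label{rem:time}
If each query takes unit time, the algorithm of~\cite{BDSW24} takes $O(m\log n+Q)$ time and ours takes $O(m+n+Q)$, where $Q$ is the respective number of queries. Their bound $O(m\log n)$ counts a majority vote over repeated queries to one vertex as a single operation. Under that accounting, Algorithm~\ref{alg:fresh} can be run in linear time for every $\eps$, as follows.

Replace each query by the majority of $k$ queries, where $k$ is the least odd integer at least $\frac{1}{2\eps^2}\ln\frac{30}{\delta}$. By Hoeffding's inequality a vote is wrong with probability $q\le\delta/30$. Take $h=1$, $T=2n$, and $\gamma=1/25$. The proof of Claim~\ref{clm:loss} now gives failure probability at most $25q/(1-q)\le25\delta/29$. In Claim~\ref{clm:steps}, the event $Y_1+\cdots+Y_{2n}\ge-n$ requires at least $n/2$ wrong votes, so by Markov's inequality it has probability at most $4q\le4\delta/30$. These sum to less than $\delta$. There are at most $4n$ votes, and so at most $\frac{2n}{\eps^2}(1+\ln\frac{30}{\delta})$ queries. This is within the budget for all $\delta\le0.7$, which includes the whole range covered by the calculation in~\cite{BDSW24}.
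\end{remark}

\section{Discussion and Open Problems}
\label{sec:discussion}

Both guarantees of~\cite{BDSW24} follow from a few lines of elementary probability. We close with one question for each setting.
\begin{itemize}
\item With \textbf{persistent noise}, we improve only the constant. Our argument does not address the question of~\cite{BDSW24} of whether the factor $\sqrt{\Delta}/\eps$ can be beaten.
\item With \textbf{non-persistent noise}, they ask how many queries are needed to recover a $1-o(1)$ fraction of $I^*$. Algorithm~\ref{alg:fresh} gives the upper bound $O(\frac{n}{\eps^2}\log\frac2\gamma)$ for a $1-\gamma$ fraction with constant probability. It is, however, highly sequential. How few rounds of adaptivity suffice for this number of queries?
\end{itemize}

\begin{thebibliography}{CdGLP24}

\bibitem[ACGSW25]{ACGSW25}
A.~Aamand, J.~Y. Chen, S.~Gollapudi, S.~Silwal, and H.~Wu.
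Improved approximations for hard graph problems using predictions.
In \emph{ICML}, 2025. arXiv:2505.23967.

\bibitem[BDS26]{BDS26}
T.~Belova, Y.~Dementiev, and D.~Sagunov.
Learning augmented exact exponential algorithms.
arXiv:2606.18807, 2026.

\bibitem[BDSW24]{BDSW24}
V.~Braverman, P.~Dharangutte, V.~Shah, and C.~Wang.
Learning-augmented maximum independent set.
In \emph{APPROX/RANDOM}, LIPIcs 317, pages 24:1--24:18, 2024. arXiv:2407.11364.

\bibitem[BE81]{BE81}
R.~Bar-Yehuda and S.~Even.
A linear-time approximation algorithm for the weighted vertex cover problem.
\emph{Journal of Algorithms}, 2(2):198--203, 1981.

\bibitem[CdGLP24]{CdGLP24}
V.~Cohen-Addad, T.~d'Orsi, A.~Gupta, E.~Lee, and D.~Panigrahi.
Max-Cut with $\eps$-accurate predictions.
arXiv:2402.18263, 2024.

\bibitem[CK14]{CK14}
K.~Chandrasekaran and R.~Karp.
Finding a most biased coin with fewest flips.
In \emph{COLT}, 2014. arXiv:1202.3639.

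\bibitem[Fel68]{Fel68}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~1.
Wiley, third edition, 1968.

\bibitem[FRPU94]{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM Journal on Computing}, 23(5):1001--1018, 1994.

\bibitem[GLX25]{GLX25}
Y.~Gu, X.~Li, and Y.~Xu.
Tight bounds for noisy computation of high-influence functions, connectivity, and threshold.
arXiv:2502.04632, 2025.

\bibitem[GMM25]{GMM25}
S.~Ghoshal, K.~Makarychev, and Y.~Makarychev.
Constraint satisfaction problems with advice.
In \emph{SODA}, 2025.

\bibitem[H{\aa}s99]{Has99}
J.~H{\aa}stad.
Clique is hard to approximate within $n^{1-\eps}$.
\emph{Acta Mathematica}, 182:105--142, 1999.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

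\bibitem[Kar72]{Kar72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem[MV22]{MV22}
M.~Mitzenmacher and S.~Vassilvitskii.
Algorithms with predictions.
\emph{Communications of the ACM}, 65(7):33--35, 2022.

\bibitem[Pit85]{Pit85}
L.~Pitt.
A simple probabilistic approximation algorithm for vertex cover.
Technical report, Yale University, 1985.

\bibitem[Wal45]{Wal45}
A.~Wald.
Sequential tests of statistical hypotheses.
\emph{Annals of Mathematical Statistics}, 16(2):117--186, 1945.

\bibitem[Zuc07]{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\appendix

\section{Technical Preliminaries}
\label{app:prelim}

\begin{proposition}[Hoeffding's inequality~\cite{Hoe63}]
\label{prop:hoeffding}
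Let $X$ be a sum of at most $k$ independent $\pm1$-valued random variables, and let $a>0$. Each of the events $X-\mathbb{E}X\ge a$ and $X-\mathbb{E}X\le-a$ has probability at most $\exp(-a^2/(2k))$.
\end{proposition}

The second fact is equally standard, and we include its short proof.

\begin{proposition}[Gambler's ruin; see {\cite[Chapter XIV]{Fel68}}]
\label{prop:ruin}
A walk starts at an integer $h\ge1$ and makes independent moves, $+1$ with probability $p>1/2$ and $-1$ otherwise. It visits zero with probability at most $\rho^h$, where $\rho:=(1-p)/p$. If $p=1/2+\eps$, then $\rho\le e^{-4\eps}$.
\end{proposition}
\begin{proof}
The case $p=1$ is trivial, so let $p<1$. Let $f_s(a)$ be the probability of visiting zero within $s$ moves when starting from $a\ge0$. We show $f_s(a)\le\rho^a$ by induction on $s$. This is clear if $s=0$ or $a=0$. Otherwise
\[
f_s(a)=p\,f_{s-1}(a+1)+(1-p)\,f_{s-1}(a-1)\le p\rho^{a+1}+(1-p)\rho^{a-1}=\rho^a.
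\]
Now let $s\to\infty$. The last assertion is the inequality $\ln\frac{1+x}{1-x}\ge2x$ at $x=2\eps$.
\end{proof}

\end{document}
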